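\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ls}{\lesssim}
\newcommand{\vn}[1]{\|#1\|}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} (#2)}
\newcommand{\case}[2]{\medskip\noindent{\bf Case #1.} (#2)}
\DeclareMathOperator{\curl}{curl}
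\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{An almost gauge-invariant I-method for Yang--Mills}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gavrus's theorem that the Yang--Mills equation on $\R^{3+1}$, in the temporal gauge, is globally well-posed in $H^\sigma\times H^{\sigma-1}$ for every $\sigma>\frac56$.

The original proof builds a gauge-invariant modified energy out of the Yang--Mills heat flow. Here the ordinary Fourier multiplier $I=I_N$ is applied to the curvature in local gauges. This suffices because:
\begin{enumerate}
\item changing the gauges alters the resulting energy by $O(N^{-1/2})$, which is within the error already allowed in each time step;
\item its time derivative consists of one cubic commutator and of fluxes which cancel to the same accuracy;
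\item the gauges of one time step can be reused in the next after a perturbative correction.
\end{enumerate}
Neither the heat flow nor Uhlenbeck's gauge-fixing theorem is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is global existence for the Yang--Mills equation on $\R^{3+1}$ with data of infinite energy. Let $\g$ be a finite-dimensional Lie algebra with an invariant inner product $(\cdot,\cdot)$. It is the Lie algebra of a compact connected group $G\subset O(n)$, which we fix. For a connection $A_\alpha:\R^{3+1}\to\g$ the equation is
\[
\partial^\alpha F_{\alpha\beta}+[A^\alpha,F_{\alpha\beta}]=0,\qquad
F_{\alpha\beta}=\partial_\alpha A_\beta-\partial_\beta A_\alpha+[A_\alpha,A_\beta].
\]
We always work in the \emph{temporal gauge} $A_0=0$, so that $A=(A_1,A_2,A_3)$. Write $[u\times v]_i=\epsilon_{ikl}[u_k,v_l]$ and $[u\cdot v]=[u_i,v_i]$, with summation over repeated indices. The curvature is the pair $F=(E,B)$, where $B=\curl A+\frac12[A\times A]$. It obeys
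\begin{equation}\label{YM}
\partial_tA=E,\qquad \partial_tE=-\curl B-[A\times B],\qquad \partial_tB=\curl E+[A\times E]
\end{equation}
and the \emph{Gauss equation}
\begin{equation}\label{Gauss}
\dv E+[A\cdot E]=0.
\end{equation}
The energy $\frac12\vn{F(t)}_{L^2}^2$ is conserved. A time-independent map $U:\R^3\to G$ acts on solutions by the \emph{gauge transformation}
\[
A^U=UAU^{-1}-\nabla U\,U^{-1},\qquad F^U=(E^U,B^U)=\Ad_UF=UFU^{-1}.
\]

A \emph{data set} is a pair $(A,E)$ on $\R^3$ satisfying \eqref{Gauss}. We put $A[t]=(A(t),E(t))$ and $\HH^s=H^s\times H^{s-1}$. A function on $\R^3$ is \emph{regular} if it lies in $H^\infty=\bigcap_sH^s$, a solution if it lies in $C^\infty_tH^\infty$, and a gauge transformation $U$ if $U-1\in H^\infty$.

\subsection{Earlier results on $\R^{3+1}$}

The global theory of smooth solutions is due to Eardley and Moncrief.

\begin{theorem}[\cite{EM}]\label{ThmEM}
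Every regular data set has a unique regular solution, defined for all times.
\end{theorem}

Klainerman and Machedon \cite{KM} reached finite energy data by means of null form estimates in local Coulomb gauges. Oh \cite{Oh} gave a second proof through the Yang--Mills heat flow. Below the energy norm, Tao \cite{Tao} solved the equation for unit time when the data are small in $\HH^s$, $s>\frac34$; his result is recalled as Theorem \ref{ThmTao}. Oh and Tataru \cite{OT} obtained local solutions for large data, by extending data sets from a ball to the whole space. Gavrus \cite{G} then showed that these solutions are global when $s>\frac56$.

\subsection{Main result}

Our aim is a simpler proof of the last result, in its full range.

\begin{theorem}[Gavrus \cite{G}]\label{Main}
For $\sigma>\frac56$, the system \eqref{YM}--\eqref{Gauss} is globally well-posed in $\HH^\sigma$. More precisely, regular data sets are dense among the $\HH^\sigma$ data sets, and for each $T>0$ their solution map extends to a map from all $\HH^\sigma$ data sets into
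\[
C([-T,T];H^\sigma)\cap C^1([-T,T];H^{\sigma-1})
\]
which is Lipschitz on bounded sets.
\end{theorem}

The solutions so obtained satisfy the equations in the sense of distributions, by \eqref{prodH} below. They extend the local solutions considered in \cite{G}, since those are also limits of regular solutions.

The I-method \cite{KeelTao,CKSTT} controls rough solutions through the energy of a smoothed solution. Keel, Roy and Tao \cite{KRT} carried it out for Maxwell--Klein--Gordon when $\sigma>\frac{\sqrt3}2$. As explained in \cite{G}, two obstacles appear for Yang--Mills:
\begin{enumerate}
\item the curvature controls the connection only in a good gauge, and for large data such gauges are chosen locally;
\item the smoothed energy $\vn{IF}_{L^2}^2$ is neither local nor gauge invariant.
\end{enumerate}
Gavrus therefore replaces $I$ by the Yang--Mills heat flow. We keep $I$, relying on three observations.
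\begin{enumerate}
\item[I.] Exact invariance is not needed. Cutoffs, and the gauge transformations that occur, commute with $I$ up to $O(N^{-1/2})$. The exponent $\frac56$ permits an error of this size in every time step.
\item[II.] For given $A$, the system for $F$ in \eqref{YM} is linear and symmetric. Hence the derivative of $\vn{IF}_{L^2}^2$ is exactly one cubic commutator. Its null structure is the vanishing of the determinant of three coplanar vectors.
\item[III.] Good gauges never have to be built from the curvature alone. Those of the preceding time step are good up to a constant factor, and one application of the linear Poincar\'e lemma removes this factor.
\end{enumerate}

Let $\frac34<\sigma<1$, $\gamma=1-\sigma$ and $N\ge1$. Fix a smooth, radial, nonincreasing $m_0$ equal to $1$ for $|\xi|\le1$ and to $|\xi|^{-\gamma}$ for $|\xi|\ge2$. Let $I$ be the multiplier with symbol $m(\xi)=m_0(\xi/N)$, and set
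\[
\vn{u}_{Y^k}=\vn{Iu}_{H^k},\qquad \YY=Y^1\times Y^0,\qquad
\vn{u}_{Y^k(\Omega)}=\inf\{\vn{v}_{Y^k}:\ v\text{ regular},\ v=u\text{ on }\Omega\}.
\]
For $j\in\mathbb Z^3$ let $Q_j=j+[-2,2]^3$ and $\chi_j=\chi(\cdot-j)$, where $\chi\in C_c^\infty((-1,1)^3)$ is real and $\sum_j\chi_j^2=1$. We write $j\sim k$ if $|j-k|_\infty\le2$; for all other $k$, $\chi_k$ vanishes on $Q_j$. Implicit constants and smallness thresholds never depend on $N$ or $j$.

\begin{definition}[Modified energy]
An \emph{atlas} is a family $\UU=(U_j)_{j\in\mathbb Z^3}$ of regular gauge transformations. The modified energy of a regular solution in this atlas is
\[
\EE(\UU,t)=\sum_j\vn{I(\chi_jF^{U_j}(t))}_{L^2}^2 .
\]
\end{definition}

\begin{proposition}[Almost conservation law]\label{AC}
Let $\frac34<\sigma<1$ and $0<\beta<\frac12$. There are $\eta_0,C_0>0$ with the following property. Let $A$ be a regular solution, $\UU$ an atlas and $\delta_j=\vn{A^{U_j}(t_0)}_{Y^1(Q_j)}$. Suppose that
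\begin{equation}\label{hyp}
\EE(\UU,t_0)+\sum_j\delta_j^4\le\eta^2\le\eta_0^2 .
\end{equation}
Then there is an atlas $\UU'=(V_jU_j)_j$ such that for all $t\in[t_0,t_0+1]$
\begin{align}
|\EE(\UU',t)-\EE(\UU,t_0)|&\le C_0N^{-\beta}\eta^2,\label{AC1}\\
\sum_j\vn{A^{U_j'}(t)}_{Y^1(Q_j)}^2&\le C_0\eta^2,\label{AC2}\\
\sum_j\vn{V_j-1}_{Y^2}^2&\le C_0\Big(\eta^2+\sum_j\delta_j^2\Big).\label{AC3}
\end{align}
\end{proposition}

The hypothesis involves fourth powers of the local norms, while \eqref{AC2} bounds their squares. For this reason the constant $C_0$ does not accumulate under iteration.

\subsection{Overview of the paper and methods}

Proposition \ref{AC} rests on four statements. The first is observation I. It is proved in Section \ref{SecPrelim}, which also collects the linear and product estimates.

\begin{lemma}\label{Comm}
For scalar or matrix-valued $g$ one has $\vn{I(gu)-gIu}_{L^2}\ls N^{-1/2}\vn{g}_{Y^2}\vn{u}_{Y^0}$.
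\end{lemma}

The next two concern gauges at a fixed time and are proved in Section \ref{SecGauge}.

\begin{lemma}\label{Trans}
Let $\Omega=Q_j\cap Q_k$ with $j\sim k$, let $A$ be regular and let $W$ be a regular gauge transformation. If $\delta=\vn{A}_{Y^1(\Omega)}+\vn{A^W}_{Y^1(\Omega)}$ is small, then $\vn{W^{\pm1}}_{Y^2(\Omega)}\ls1$ and $\vn{\nabla W}_{Y^1(\Omega)}\ls\delta$.
\end{lemma}

\begin{proposition}\label{Gauge}
Let $(A,E)$ be a regular data set, $Q=Q_j$ and $\delta=\vn{A}_{Y^1(Q)}$. Suppose that $c=\vn{F}_{Y^0(Q)}+\delta^2$ is small. Then there are a regular gauge transformation $V$ and a regular data set $(\bar A,\bar E)$, equal to $(A^V,E^V)$ on $Q$, such that
\[
\dv\bar A=0,\qquad \vn{(\bar A,\bar E)}_{\YY}\ls c,\qquad \vn{V-1}_{Y^2}\ls\delta+c .
\]
\end{proposition}

The last contains the space-time analysis and is proved in Sections \ref{SecMod} and \ref{SecTri}. For a fixed $t_1\in[0,1]$ put
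\[
\Lambda(u_1,u_2,u_3)=\int_0^{t_1}\!\!\int_{\R^3}([u_1\times u_2],u_3)\dd x\dd t .
\]
This form is symmetric in its three arguments, because the inner product is invariant.

\begin{proposition}\label{Small}
Let $A$ be a regular solution with $\dv A(0)=0$ and $\vn{A[0]}_{\YY}\le c$, where $c$ is small. Then, for $0<\beta<\frac12$ and uniformly in $t_1$,
\begin{gather}
\sup_{0\le t\le1}\big(\vn{A(t)}_{Y^1}+\vn{F(t)}_{Y^0}\big)\ls c,\label{Small1}\\
\big|\Lambda(A,\chi E,I^2(\chi B))-\Lambda(A,I^2(\chi E),\chi B)\big|\ls N^{-\beta}c^3.\label{Small2}
\end{gather}
\end{proposition}

Section \ref{SecLWP} contains the local theory, including the routine passage from a priori bounds to Theorem \ref{Main}. Apart from standard facts about Sobolev spaces, we quote only Theorem \ref{ThmEM}, Tao's small data theorem, the linear inequalities \eqref{Str}--\eqref{KT}, and the Poincar\'e lemma (Lemma \ref{Poincare}). No result of \cite{G} is assumed.

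We also use finite speed of propagation. Since \eqref{YM} is a semilinear symmetric hyperbolic system for $(A,E,B)$ with speeds at most one, two regular solutions with the same data on $Q_j$ at time $t_0$ agree on $[t_0,t_0+1]\times\supp\chi_j$.

\subsection{Reduction of Theorem \ref{Main} to the almost conservation law}\label{SecRed}

By Proposition \ref{Suffices} it is enough to show, for $\frac56<\sigma<1$ and regular solutions, that
\begin{equation}\label{apriori}
\vn{A[0]}_{\HH^\sigma}\le M\quad\Longrightarrow\quad\sup_{0\le t\le T}\vn{A[t]}_{\HH^\sigma}\le C(M,T).
\end{equation}
For $\lambda\ge1$ consider the solution $A_\lambda(t,x)=\lambda^{-1}A(t/\lambda,x/\lambda)$. We have $m(\xi/\lambda)\ls(N\lambda)^\gamma\jb{\xi}^{-\gamma}$. Since $\nabla A(0)$ and $F(0)$ are bounded in $H^{-\gamma}$, and $A(0)$ in $L^4$, it follows that
\[
\vn{\nabla A_\lambda(0)}_{Y^0}+\vn{F_\lambda(0)}_{Y^0}\ls_MN^\gamma\lambda^{\gamma-\frac12},\qquad
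\vn{A_\lambda(0)}_{L^4}\ls_M\lambda^{-\frac14}.
\]
Because $\gamma<\frac16$, we may fix $\beta$ with $\frac{2\gamma}{1-2\gamma}<\beta<\frac12$. Next fix $0<\eta\le\eta_0$ with $C_0^2\eta^2\le\frac12$, and let $\lambda=C_MN^{2\gamma/(1-2\gamma)}$. If $C_M$ is large, \eqref{sq} and \eqref{lfour} show that $A_\lambda$ satisfies
\begin{equation}\label{start}
\EE(\UU,0)\le\tfrac14\eta^2,\qquad \sum_j\delta_j^4\le\tfrac12\eta^2
\end{equation}
in the trivial atlas $U_j=1$. Finally choose $N=N(M,T)$ so large that $(\lambda T+1)C_0N^{-\beta}\le\frac14$.

Apply Proposition \ref{AC} to $A_\lambda$ at $t_0=0,1,\dots,\lfloor\lambda T\rfloor$, each time with the atlas produced by the preceding step. The modified energy stays below $\frac12\eta^2$ by \eqref{AC1}, and \eqref{AC2} restores the second bound in \eqref{start}. Thus \eqref{hyp} holds at every step.

It remains to return to the original gauge. The sum $\sum_j\delta_j^2$ is $O_{M,T}(1)$ at the first step by \eqref{sq}, and at later steps by \eqref{AC2}. Since $Y^2$ is an algebra, \eqref{AC3} gives $\sum_j\vn{U_j-1}_{Y^2}^2\ls_{M,T}1$ for each of our atlases. Given $t\le\lambda T$, let $\UU$ be the atlas produced at $t_0=\lfloor t\rfloor$ and write
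\[
A_\lambda=\sum_j\chi_j^2\,\big(A_\lambda^{U_j}\big)^{U_j^{-1}},\qquad
E_\lambda=\sum_j\chi_j\Ad_{U_j^{-1}}\big(\chi_jE_\lambda^{U_j}\big).
\]
By \eqref{AC2}, the energy bound, \eqref{prod} and \eqref{sq}, we obtain $\vn{A_\lambda[t]}_{\HH^\sigma}\ls\vn{A_\lambda[t]}_{\YY}\ls_{M,T}1$. Scaling back proves \eqref{apriori}. \qed

\subsection{Proof of the almost conservation law}

The product estimates \eqref{prod} will be used without comment. Extend $\chi_ku$ from $Q_j\cap Q_k$, multiply by $\chi_k$ and sum over $k\sim j$. This gives an extension of $u$ from $Q_j$, so
\begin{equation}\label{patch}
\vn{u}_{Y^l(Q_j)}\ls\sum_{k\sim j}\vn{\chi_ku}_{Y^l(Q_j\cap Q_k)},\qquad l=0,1.
\end{equation}

\step{1}{The new atlas}
Put $c_j=\vn{F^{U_j}(t_0)}_{Y^0(Q_j)}+\delta_j^2$. All $\delta_j$ are small, so by Lemma \ref{Trans} the transition maps $U_jU_k^{-1}$, $k\sim j$, are bounded in $Y^2(Q_j\cap Q_k)$. Then \eqref{patch} gives
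\[
c_j\ls\sum_{k\sim j}\vn{\chi_kF^{U_k}(t_0)}_{Y^0}+\delta_j^2,\qquad\text{and hence}\qquad\sum_jc_j^2\ls\eta^2 .
\]
Apply Proposition \ref{Gauge} to $A^{U_j}[t_0]$ on $Q_j$. This defines $V_j$ and $U_j'=V_jU_j$, and proves \eqref{AC3}. Let $A^{(j)}$ be the regular solution whose data at time $t_0$ are the resulting $(\bar A,\bar E)$. Proposition \ref{Small} applies to it, after a translation, with $c\simeq c_j$. By finite speed of propagation,
\begin{equation}\label{agree}
A^{(j)}=A^{U_j'}\quad\text{and}\quad F^{(j)}=F^{U_j'}\qquad\text{on }[t_0,t_0+1]\times\supp\chi_j .
\end{equation}

\step{2}{Bounds on the large cubes}
Let $k\sim j$ and $W_{jk}=U_j'U_k'^{-1}$. Lemma \ref{Trans}, applied at time $t_0$, gives
\begin{equation}\label{Wjk}
\vn{W_{jk}^{\pm1}}_{Y^2(Q_j\cap Q_k)}\ls1,\qquad\vn{\nabla W_{jk}}_{Y^1(Q_j\cap Q_k)}\ls c_j+c_k .
\end{equation}
These maps do not depend on time. By \eqref{agree}, $\chi_kA^{U_j'}=\chi_k(A^{(k)})^{W_{jk}}$ throughout $[t_0,t_0+1]$. Now \eqref{patch}, \eqref{Wjk} and \eqref{Small1} yield $\vn{A^{U_j'}(t)}_{Y^1(Q_j)}\ls\sum_{k\sim j}c_k$, which implies \eqref{AC2}.

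\step{3}{The cost of changing the atlas}
Apply Lemma \ref{Comm} with $g=\Ad_{V_j}-1$ and $u=\chi_jF^{U_j}(t_0)$. As $\Ad_{V_j}$ is a pointwise isometry, we get $\vn{I(\Ad_{V_j}u)}_{L^2}=(1+O(N^{-1/2}))\vn{Iu}_{L^2}$. Therefore
\[
|\EE(\UU',t_0)-\EE(\UU,t_0)|\ls N^{-1/2}\eta^2 .
\]

\step{4}{The energy identity}
By \eqref{agree}, $\EE(\UU',t)=\sum_j\vn{I(\chi_jF^{(j)}(t))}_{L^2}^2$. The fields $u=\chi_jE^{(j)}$ and $w=\chi_jB^{(j)}$ satisfy
\[
\partial_tu=-\curl w-[A^{(j)}\times w]+\nabla\chi_j\times B^{(j)},\qquad
\partial_tw=\curl u+[A^{(j)}\times u]-\nabla\chi_j\times E^{(j)} .
\]
Pair these equations in $L^2$ with $I^2u$ and $I^2w$ and add. The curl terms cancel. In the terms containing $\nabla\chi_j$, move both cutoffs outside $I$ by Lemma \ref{Comm}. The result is
\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}\vn{I(\chi_jF^{(j)})}_{L^2}^2
={}&\jb{[A^{(j)}\times u],I^2w}_{L^2}-\jb{[A^{(j)}\times I^2u],w}_{L^2}\\
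&-2\int\chi_j\nabla\chi_j\cdot\Pi^{(j)}\dd x+O(N^{-1/2}c_j^2),
\end{align*}
where $\Pi^{(j)}_i=\epsilon_{ipq}(IE^{(j)}_p,IB^{(j)}_q)$ is the Poynting vector of $IF^{(j)}$. By \eqref{Small2}, the time integral of the first line on the right is $O(N^{-\beta}c_j^3)$. Only the flux remains.

\step{5}{Cancellation of the fluxes}
Let $k\sim j$, $g=\chi_j\chi_k$ and $g'=\chi_j\chi_k\Ad_{W_{jk}}$. Both $g$ and $g'$ are bounded in $Y^2$ by \eqref{Wjk}, and $gF^{(j)}=g'F^{(k)}$ by \eqref{agree}. Apply $I$ to this identity and use Lemma \ref{Comm} on each side:
\[
\vn{\chi_j\chi_k\big(IF^{(j)}-\Ad_{W_{jk}}IF^{(k)}\big)}_{L^2}\ls N^{-1/2}(c_j+c_k).
\]
The Poynting vector is an $\Ad$-invariant quadratic expression, so
\[
\vn{\chi_j\chi_k(\Pi^{(j)}-\Pi^{(k)})}_{L^1}\ls N^{-1/2}(c_j+c_k)^2 .
\]
Finally, $\sum_k\chi_k^2=1$ and $\sum_j\chi_j\nabla\chi_j=0$, whence
\[
\sum_j\int\chi_j\nabla\chi_j\cdot\Pi^{(j)}\dd x
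=\sum_{j}\sum_{k\sim j}\int\chi_k^2\chi_j\nabla\chi_j\cdot(\Pi^{(j)}-\Pi^{(k)})\dd x=O(N^{-1/2}\eta^2).
\]
Together with Steps 3 and 4 this proves \eqref{AC1}. \qed

\subsection{Remarks and other works}

\begin{remark}[Comparison with the original proof]
We know of no earlier proof of Theorem \ref{Main} other than \cite{G}, and we take the outer scheme from that paper. It consists of rescaling, choosing time-independent gauges on regions of unit size, extending the local data to small global data, controlling these in Tao's spaces with the weight $I$, and square-summing.

What is new is the modified energy and its treatment through I--III. This removes the well-posedness theory of the heat flow, the caloric and DeTurck gauges, the covariant parabolic estimates, the comparison of two heat flows which agree initially on a ball, and the expansion of the tension field with its quartic errors. The fractional Uhlenbeck lemma of \cite{G} is replaced by Section \ref{SecGauge}. The exponent is unchanged, and we do not discuss the Maxwell--Klein--Gordon appendix of \cite{G}.
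\end{remark}

\begin{remark}[Other sources]
Combining local gauges with finite speed of propagation goes back to \cite{KM}. Lemma \ref{Trans} is a small-norm version of \cite[Lemma 1.2]{U}, which is also adapted in \cite{G}. Lemma \ref{Ext} joins Keel's device of imposing the Coulomb condition at one time (see \cite{Tao}) to the extension method of Oh and Tataru \cite{OT}. Proposition \ref{Dense} and Step 1 of Proposition \ref{Suffices} reprove statements of \cite{G} along similar lines. The splitting in Section \ref{SecMod} is the usual nonlinear interpolation argument \cite{Tar}. The three-wave case of Proposition \ref{Tri} is a classical null form estimate \cite{KM2}; versions with a sharp time cutoff appear in \cite{KRT,G}.
\end{remark}

\section{Preliminaries}\label{SecPrelim}

Let $P_K$, $K=1,2,4,\dots$, be the inhomogeneous Littlewood--Paley projections in $x$, and write $u_K=P_Ku$. A function has \emph{frequency $K$} if its spatial Fourier transform is supported where $\jb{\xi}\simeq K$. When three frequencies are present, $K_{\min}$ and $K_{\max}$ denote the least and the greatest. We write $|D|=\sqrt{-\Delta}$.

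\subsection{Sobolev spaces}

The weight $\omega(\xi)=m(\xi)\jb{\xi}^\gamma$ is comparable to $\min(\jb{\xi},N)^\gamma$. Hence $\vn{u}_{H^{k-\gamma}}\ls\vn{u}_{Y^k}$ and
\[
\vn{u}_{Y^k}\simeq\inf_{u=u'+u''}\big(\vn{u'}_{H^k}+N^\gamma\vn{u''}_{H^{k-\gamma}}\big).
\]
Consequently, a linear estimate valid on the whole Sobolev scale holds on the scale $Y^k$, uniformly in $N$.

For example, let $\zeta\in C_c^\infty(\R^3)$ and $\zeta_j=\zeta(\cdot-j)$. Then, for $X=H^r$ or $X=Y^k$,
\begin{equation}\label{sq}
\sum_j\vn{\zeta_ju}_X^2\ls\vn{u}_X^2,\qquad\Big\|\sum_j\zeta_ju_j\Big\|_X^2\ls\sum_j\vn{u_j}_X^2 .
\end{equation}
Indeed, both bounds are clear for integers $r\ge0$. They are dual to each other, which gives negative integers, and interpolation gives every $r$. Applying \eqref{sq} to $(1-P_1)u$ and H\"older's inequality to $P_1u$, we also get
\begin{equation}\label{lfour}
\Big(\sum_j\vn{\zeta_ju}_{Y^1}^4\Big)^{1/4}\ls\vn{\nabla u}_{Y^0}+\vn{u}_{L^4},
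\end{equation}
and the same with $H^s,H^{s-1}$ in place of $Y^1,Y^0$.

The Sobolev multiplication law (see e.g.\ \cite{KRT}) states that
\begin{equation}\label{law}
H^{r_1}\cdot H^{r_2}\subset H^r\qquad\text{if}\quad r_1+r_2\ge0,\quad r\le\min(r_1,r_2),\quad r<r_1+r_2-\tfrac32 .
\end{equation}
For $s>\frac34$ and $k=0,1,2$ it gives
\begin{equation}\label{prodH}
H^{s+1}\cdot H^{s-1+k}\subset H^{s-1+k},\qquad H^s\cdot H^s\subset H^{s-1},\qquad|D|^{-1}(H^s\cdot H^{s-1})\subset H^{s-1}.
\end{equation}
For the low frequencies in the last inclusion, note that on $|\xi|\le1$ the function $|\xi|^{-1}$ is square integrable and $|\widehat{uv}|\ls\vn{u}_{H^s}\vn{v}_{H^{-s}}$. These norms depend only on the modulus of the Fourier transform, and $\omega(\xi+\xi')\ls\omega(\xi)\omega(\xi')$. So the case $s=\sigma$ implies
\begin{equation}\label{prod}
Y^2\cdot Y^k\subset Y^k,\qquad Y^1\cdot Y^1\subset Y^0,\qquad|D|^{-1}(Y^1\cdot Y^0)\subset Y^0 .
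\end{equation}
The first two inclusions pass to the local norms by taking extensions.

\begin{proof}[Proof of Lemma \ref{Comm}]
We have $|\nabla\log m|\ls N^{-1}$ and $m\simeq\jb{\xi/N}^{-\gamma}$. Therefore
\[
|m(\xi+\xi')-m(\xi')|\ls\mu(\xi)\,m(\xi'),\qquad\mu(\xi)=\min\big(|\xi|/N,\ (|\xi|/N)^\gamma\big).
\]
By Young's inequality the commutator is $O(\vn{\mu\hat g}_{L^1}\vn{Iu}_{L^2})$. The lemma now follows from Cauchy--Schwarz, since $4\gamma<1$ gives
\[
\int\frac{\mu(\xi)^2}{m(\xi)^2\jb{\xi}^4}\dd\xi\ls N^{-2}\int_0^N\mathrm dr+\int_N^\infty\Big(\frac rN\Big)^{4\gamma}\frac{\mathrm dr}{r^2}\ls N^{-1}.\qedhere
\]
\end{proof}

\subsection{The Poincar\'e lemma}

\begin{lemma}[{\cite[Section 3]{CM}}]\label{Poincare}
For a bounded box $\Omega\subset\R^3$ there are linear operators $S,\Gamma$, bounded from $H^r(\R^3)$ to $H^{r+1}(\R^3)$ for every real $r$, such that for regular vector fields $v$:
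\begin{enumerate}
\item if $\curl v=0$ on $\Omega$, then $\nabla Sv=v$ on $\Omega$;
\item if $\dv v=0$ on $\Omega$, then $\curl\Gamma v=v$ on $\Omega$.
\end{enumerate}
\end{lemma}

These are the usual radial homotopy operators, averaged smoothly over base points in $\Omega$ and multiplied on both sides by a cutoff equal to $1$ near $\Omega$. The averaged operators are pseudodifferential of order $-1$ by \cite[Theorem 3.2]{CM}. Up to translation, only finitely many boxes occur in this paper.

\subsection{$X^{s,b}$ spaces}

Let $\frac12<b<1$. With $\tilde v$ denoting the space-time Fourier transform, put
\[
\vn{v}_{X^{s,b}}=\vn{\jb{\xi}^s\jb{|\tau|-|\xi|}^b\tilde v}_{L^2_{\tau,\xi}} .
\]
We recall the elementary facts
\begin{equation}\label{elem}
X^{0,b}\subset L^\infty_tL^2_x,\qquad H^b_tL^2_x\subset L^2_xL^\infty_t,\qquad\vn{\theta(t)v}_{X^{0,b}}\ls\vn{\theta}_{H^b}\vn{v}_{X^{0,b}} .
\end{equation}
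If $v$ has frequency $K$, then Strichartz's inequality and \cite[Proposition 4.1]{Tao} give
\begin{equation}\label{Str}
\vn{v}_{L^4_{t,x}}\ls K^{\frac12}\vn{v}_{X^{0,b}},\qquad\vn{v}_{L^4_xL^2_t}\ls K^{\frac14}\vn{v}_{X^{0,b}} .
\end{equation}
If moreover its spatial Fourier support lies in a cube of side $L$, $1\le L\le K$, then the improvement of Klainerman and Tataru \cite{KT} gives
\begin{equation}\label{KT}
\vn{v}_{L^4_{t,x}}\ls(LK)^{\frac14}\vn{v}_{X^{0,b}} .
\end{equation}
It follows that scalar functions $f_i$ of frequency $K_i$ satisfy
\begin{equation}\label{bil}
\Big|\iint f_1f_2f_3\dd x\dd t\Big|\ls(K_{\min}K_{\max})^{\frac12}\vn{f_1}_{L^2_{t,x}}\vn{f_2}_{X^{0,b}}\vn{f_3}_{X^{0,b}} .
\end{equation}
If $K_1>K_{\min}$ this is H\"older's inequality and \eqref{Str}. Otherwise cut $f_2$ and $f_3$ into frequency cubes of side $K_1$. Each cube interacts with $O(1)$ others, so \eqref{KT} and Cauchy--Schwarz apply.

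\section{Local well-posedness}\label{SecLWP}

\subsection{Small Coulomb data}

Let $\PP$ be the projection onto divergence-free fields and $\PP^\perp=\nabla\Delta^{-1}\dv$. Write $A^{df}=\PP A$ and $A^{cf}=\PP^\perp A$, and similarly for $E$. Equations \eqref{YM} and \eqref{Gauss} imply
\begin{equation}\label{split}
\partial_tA^{cf}=-\nabla\Delta^{-1}[A\cdot\partial_tA],\qquad
(\partial_t^2-\Delta)A^{df}=-\PP\big(\tfrac12\curl[A\times A]+[A\times B]\big).
\end{equation}
Using restriction norms on $[0,1]\times\R^3$, set
\[
\vn{A}_{\XX^s}=\vn{A^{df}}_{X^{s,b}}+\vn{\partial_tA^{df}}_{X^{s-1,b}}+\vn{A^{cf}}_{H^b_tH^{s+1/4}_x}.
\]

\begin{theorem}[{\cite[Theorem 1.1 and Section 3]{Tao}}]\label{ThmTao}
Let $s>\frac34$, and let $b>\frac12$ be close to $\frac12$. For divergence-free pairs $f$ in a small ball about $0$ in $\HH^s$, the Picard iteration for \eqref{split} with $A^{df}[0]=f$ and $A^{cf}(0)=0$ converges in $\XX^s$. Its limit $\Phi(f)$ is a Lipschitz function of $f$, with $\Phi(0)=0$. A regular solution with these data coincides with $\Phi(f)$.
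\end{theorem}

Tao has the stronger modulation exponent $\frac34+$ for $A^{df}$, which we do not need. The bound for $\partial_tA^{df}$ comes from the same linear estimate as that for $A^{df}$, as noted there. Being a limit of Picard iterates, $\Phi(f)$ does not depend on $s$.

The remaining component is $E^{cf}=-\nabla\Delta^{-1}[A\cdot E]$. By \eqref{prodH}, $\vn{E^{cf}}_{H^{s-1}}\ls\vn{A}_{H^s}\vn{E}_{H^{s-1}}$, and the contribution of $E^{cf}$ to the right side can be absorbed. The same applies to differences. Thus, for $0\le t\le1$, the map $A[0]\mapsto A[t]$ is uniformly Lipschitz in $\HH^s$ on small regular data sets with $\dv A(0)=0$.

\subsection{Extension of data sets}

For $\g$-valued $\psi$, define $q$ by
\begin{equation}\label{q}
A^{\exp\psi}=A-\nabla\psi+q(\psi,A).
\end{equation}
Expanding the exponentials and using \eqref{prod}, we see that $q:Y^2\times Y^1\to Y^1$ is a convergent power series, with bounds independent of $N$, all of whose terms have degree at least two.

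\begin{lemma}\label{Ext}
Let $(A,E)$ be a regular pair satisfying \eqref{Gauss} on $Q=Q_j$, with $c=\vn{(A,E)}_{\YY}$ small. Then there are a regular $\g$-valued $\psi$ and a regular data set $(\bar A,\bar E)$, equal to $(A^{\exp\psi},E^{\exp\psi})$ on $Q$, such that
\[
\dv\bar A=0,\qquad\vn{\psi}_{Y^2}+\vn{(\bar A,\bar E)}_{\YY}\ls c .
\]
The map $(A,E)\mapsto(\psi,\bar A,\bar E)$ is Lipschitz in these norms. For every $s>\frac34$, the same holds with $H^{s-1+k}$ in place of $Y^k$.
\end{lemma}

\begin{proof}
For the last assertion, use \eqref{prodH} instead of \eqref{prod} in what follows.

\step{1}{The connection}
Take $\zeta\in C_c^\infty$ equal to $1$ near $Q$. The operator $\zeta\Delta^{-1}\dv$ maps $H^r$ to $H^{r+1}$ for all $r$, because $|\xi|^{-1}$ is locally square integrable. By the contraction principle, the equation
\[
\psi=\zeta\Delta^{-1}\dv\big(A+q(\psi,A)\big)
\]
has a unique small solution in $Y^2$. It has size $O(c)$ and is Lipschitz in $A$. If $A$ and $\zeta$ are translated by $h\in\R^3$, the equation depends smoothly on $h$ and its solution is $\psi(\cdot+h)$. By the implicit function theorem, $h\mapsto\psi(\cdot+h)$ is smooth with values in $Y^2$. So $\psi$ is regular. Put $\bar A=\PP(A+q(\psi,A))$. On $Q$ we have $\nabla\psi=\PP^\perp(A+q)$, and \eqref{q} gives $A^{\exp\psi}=\bar A$ there.

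\step{2}{The electric field}
Let $E'=E^{\exp\psi}$. The charge $\rho=\dv E'+[\bar A\cdot E']$ vanishes on $Q$, and $\vn{|D|^{-1}\rho}_{Y^0}\ls c$. With $\Gamma$ from Lemma \ref{Poincare}, put
\[
R=(1-\curl\Gamma)\nabla\Delta^{-1}.
\]
Then $\dv Rf=f$ and $\vn{Rf}_{Y^0}\ls\vn{|D|^{-1}f}_{Y^0}$, and $Rf$ vanishes on $Q$ whenever $f$ does. By \eqref{prod}, the equation
\[
d=-R\big(\rho+[\bar A\cdot d]\big)
\]
is solved in $Y^0$ by a Neumann series, every term of which vanishes on $Q$. The sum has size $O(c)$ and is Lipschitz in the data. It is regular, because $\bar A$ is regular and so $d\mapsto R[\bar A\cdot d]$ gains one derivative. The field $\bar E=E'+d$ has the required properties.
\end{proof}

\subsection{Approximation by regular data}

\begin{proposition}\label{Dense}
For $s>\frac34$, regular data sets are dense among the $\HH^s$ data sets.
\end{proposition}

\begin{proof}
For $A\in H^s$ let $\GG_Au=\nabla\varphi+[A,\varphi]$, where $\varphi=|D|^{-1}u$. The Gauss equation reads $\GG_A^*E=0$. Kato's inequality $|\nabla|\varphi||\le|\GG_Au|$ gives $\vn{\varphi}_{L^6}\ls\vn{\GG_Au}_{L^2}$, and so $\vn{u}_{L^2}\ls(1+\vn{A}_{L^3})\vn{\GG_Au}_{L^2}$. Hence $L_A=\GG_A^*\GG_A$ is invertible on $L^2$.

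By \eqref{law}, the operator $u\mapsto[A,|D|^{-1}u]$ and its adjoint map $H^r$ to $H^{r+1/4}$ for $-\frac14\le r\le s-\frac14$. (Low frequencies are again harmless, since $|\xi|^{-1}\in L^2_{loc}$.) The same is then true of $L_A-1$. It follows that $L_A^{-1}$ is bounded on $H^{s-1}$ in terms of $\vn{A}_{H^s}$. For $s\le1$ use $L_A^{-1}=1-L_A^{-1}(L_A-1)$, and for $s>1$ iterate $L_A^{-1}=1-(L_A-1)L_A^{-1}$.

Given a data set $(A,E)$, choose regular pairs $(A_n,E_n')$ converging to it in $\HH^s$, and put
\[
E_n=E_n'-\GG_{A_n}L_{A_n}^{-1}\GG_{A_n}^*E_n' .
\]
Then $(A_n,E_n)$ is a data set. It is regular, because the bounds above apply to $A_n$ with every $s$. By \eqref{prodH}, $\GG_{A_n}^*E_n'\to\GG_A^*E=0$ in $H^{s-1}$, so $E_n\to E$.
\end{proof}

\subsection{From a priori bounds to well-posedness}

\begin{proposition}\label{Suffices}
If \eqref{apriori} holds for regular solutions whenever $\frac56<\sigma<1$, then Theorem \ref{Main} holds.
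\end{proposition}

\begin{proof}
By time reversal we consider only $t\ge0$.

\step{1}{Short times}
Let $s>\frac34$, and let $A,A'$ be regular solutions whose data have $\HH^s$ norm at most $M$. We claim that
\begin{equation}\label{Lip}
\vn{A[t]-A'[t]}_{\HH^s}\ls_M\vn{A[0]-A'[0]}_{\HH^s},\qquad0\le t\le T_0(M).
\end{equation}
Rescaling by a large $\lambda(M)$ makes $\nabla A(0)$ and $E(0)$ small in $H^{s-1}$ and $A(0)$ small in $L^4$, and likewise for $A'$. It suffices to treat the rescaled solutions on $[0,1]$. Take $\zeta\in C_c^\infty$ equal to $1$ near $Q_0$. By \eqref{sq} and \eqref{lfour}, each $\zeta_jA[0]$ is small in $\HH^s$. Lemma \ref{Ext} assigns to it a function $\psi_j$ and a small Coulomb data set, whose solution we call $A^{(j)}$. By finite speed of propagation,
\[
A=\sum_j\chi_j^2\,(A^{(j)})^{\exp(-\psi_j)}\qquad\text{for }0\le t\le1 .
\]
The pair $(A^{(j)})^{\exp(-\psi_j)}[t]$ is a uniformly Lipschitz function of $\zeta_jA[0]$ in $\HH^s$. Subtracting the same formula for $A'$ and using \eqref{sq} gives \eqref{Lip}.

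Whenever \eqref{apriori} holds in $\HH^s$, we can iterate \eqref{Lip} up to any time $T$. Proposition \ref{Dense} then gives Theorem \ref{Main} in $\HH^s$. So it remains to prove \eqref{apriori} for $s\ge1$.

\step{2}{$1\le s<2$}
Write $s=\sigma+\alpha$ with $\frac56<\sigma<1$ and $0<\alpha<1$. Apply the Lipschitz bound in $\HH^\sigma$ on $[0,T]$ to $A$ and its translate by $h\in\R^3$. Squaring and integrating against $|h|^{-3-2\alpha}\dd h$ gives $\vn{|D|^\alpha A[t]}_{\HH^\sigma}\ls_{M,T}\vn{|D|^\alpha A[0]}_{\HH^\sigma}$, as required.

\step{3}{$s\ge2$}
Use \eqref{split} together with $\partial_tE^{cf}=-\PP^\perp[A\times B]$. Each nonlinearity is built from products $Av$ with $v\in\{E,\nabla A,A^2\}$, and the fractional Leibniz rule gives
\[
\vn{Av}_{H^{s-1}}\ls\vn{A}_{H^{7/4}}\vn{v}_{H^{s-1}}+\vn{A}_{H^s}\vn{v}_{H^{3/4}} .
\]
The $\HH^{7/4}$ norm is bounded by Step 2, and the low frequencies of $\nabla\Delta^{-1}[A\cdot E]$ are covered by \eqref{prodH}. The linear energy inequality therefore yields
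\[
\vn{A[t]}_{\HH^s}\ls_{M,T}1+\int_0^t\vn{A[t']}_{\HH^s}\dd t' ,
\]
and Gronwall's inequality finishes the proof.
\end{proof}

\section{Modified local well-posedness}\label{SecMod}

Here and in Section \ref{SecTri}, $A$ is as in Proposition \ref{Small}, and space-time norms are taken over $[0,1]\times\R^3$. Fix $b>\frac12$ such that Theorem \ref{ThmTao} holds for $s=\sigma$ and for $s=1$, and such that
\begin{equation}\label{b}
b<\min(1-2\gamma,\ 1-\beta).
\end{equation}

\subsection{Proof of \eqref{Small1}}

Split $A^{df}[0]=f'+f''$ at frequency $N$, so that $\vn{f'}_{\HH^1}+N^\gamma\vn{f''}_{\HH^\sigma}\ls c$. Theorem \ref{ThmTao} with $s=1$ and with $s=\sigma$ gives
\begin{equation}\label{IX}
\vn{IA}_{\XX^1}\ls\vn{\Phi(f')}_{\XX^1}+N^\gamma\vn{\Phi(f'+f'')-\Phi(f')}_{\XX^\sigma}\ls c .
\end{equation}
In particular $\vn{A(t)}_{Y^1}+\vn{E^{df}(t)}_{Y^0}\ls c$. By \eqref{prod} we have $\vn{B(t)}_{Y^0}\ls c$ and $\vn{E^{cf}(t)}_{Y^0}\ls c\vn{E(t)}_{Y^0}$. Since $c$ is small, \eqref{Small1} follows. \qed

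\subsection{Decomposition of the curvature}

For vector fields define
\[
\vn{u}_Z=\inf\big\{\vn{v}_{X^{0,b}}+\vn{r}_{L^2_tH^{1/2}_x}+\vn{r}_{L^\infty_tL^2_x}:\ u=v+r,\ \dv v=0\big\},\qquad\tilde Z=Z+L^2_xL^\infty_t .
\]
We call $v$ a \emph{wave} and $r$ a \emph{remainder}. Both norms are invariant under spatial translations. So convolution in $x$ with a kernel $\kappa$ has norm at most $\vn{\kappa}_{L^1}$ on $Z$ and on $\tilde Z$.

\begin{lemma}\label{Dec}
One has $\vn{\jb{D}IA}_{\tilde Z}+\vn{I(\chi E)}_Z+\vn{I(\chi B)}_Z\ls c$.
\end{lemma}

\begin{proof}
The bound for $A$ follows from \eqref{IX} and \eqref{elem}. Write $F=F'+F''$ with
\[
F'=(E^{df},\curl A^{df}),\qquad F''=\big(-\nabla\Delta^{-1}[A\cdot E],\ \tfrac12[A\times A]\big).
\]
Both parts are $O(c)$ in $L^\infty_tY^0$.

\step{1}{The linear part}
Each of the two fields $v$ in $F'$ is divergence-free, with $\vn{Iv}_{X^{0,b}}\ls c$. When $\xi$ is shifted by $\xi'$, the weight $m(\xi)\jb{|\tau|-|\xi|}^b$ changes by a factor $O(\jb{\xi'}^2)$. Hence $I\PP(\chi v)$ is a wave of size $O(c)$. Since $\dv(\chi v)=\nabla\chi\cdot v$, the field $I\PP^\perp(\chi v)$ is $O(c)$ in $L^\infty_tH^1_x$, so it is a remainder.

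\step{2}{The quadratic part}
Multiplication by $\chi$ is bounded on every $Y^k$, so it suffices to bound $F''$ in $L^2_tY^{1/2}$. Its low frequencies are already controlled. We therefore need only show that
\[
\vn{Av}_{L^2_tY^{k-1/2}}\ls c^2\qquad\text{for }(v,k)=(E,0)\text{ and }(v,k)=(A,1).
\]
By \eqref{IX}, using \eqref{Str} for $A^{df}$ and Bernstein's inequality for $A^{cf}$, we have $\vn{A_K}_{L^4_{t,x}}\ls cK^{-1/2}/m(K)$. Bernstein's inequality at the lowest frequency gives
\[
\vn{P_{K_0}(A_{K_1}v_{K_2})}_{L^2_{t,x}}\ls K_{\min}^{3/4}\vn{A_{K_1}}_{L^4_{t,x}}\vn{v_{K_2}}_{L^\infty_tL^2_x}.
\]
The left side vanishes unless the two largest frequencies are comparable. In that case $m(K_0)\ls m(K_1)m(K_2)(K_1K_2/K_0)^\gamma$, and so
\[
\vn{P_{K_0}(A_{K_1}v_{K_2})}_{L^2_tY^{k-1/2}}\ls c^2K_{\min}^{\frac34}K_0^{k-\frac12-\gamma}K_1^{\gamma-\frac12}K_2^{\gamma-k}.
\]
According as $K_{\min}$ is $K_0$, $K_1$ or $K_2$, the coefficient of $c^2$ is comparable to
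\[
K_{\min}^{k+\frac14-\gamma}K_{\max}^{2\gamma-\frac12-k},\qquad
K_{\min}^{\frac14+\gamma}K_{\max}^{-\frac12},\qquad\text{or}\qquad
K_{\min}^{\frac34+\gamma-k}K_{\max}^{k-1}.
\]
When $v=A$ we may assume $K_1\le K_2$ by symmetry, so the third case is needed only for $k=0$. The coefficient is thus always $O(K_{\max}^{\gamma-1/4})$, which is summable because $\gamma<\frac14$.
\end{proof}

\section{The local change of gauge}\label{SecGauge}

\begin{proof}[Proof of Lemma \ref{Trans}]
Let $v$ be a regular extension of $\nabla W$ from $\Omega$. By Lemma \ref{Poincare}, $W-Sv$ is constant on $\Omega$. This constant is $O(1+\vn{v}_{Y^1})$, since $G$ is compact and $Y^2\subset L^\infty$. Hence
\[
\vn{W}_{Y^2(\Omega)}\ls1+\vn{\nabla W}_{Y^1(\Omega)} .
\]
On the other hand, $\nabla W=WA-A^WW$ gives $\vn{\nabla W}_{Y^1(\Omega)}\ls\delta\vn{W}_{Y^2(\Omega)}$. These norms are finite and $\delta$ is small, so the bounds for $W$ follow. Finally, $W^{-1}$ is the transpose of $W$.
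\end{proof}

\begin{proof}[Proof of Proposition \ref{Gauge}]
Since $\curl A=B-\frac12[A\times A]$, we have $\vn{\curl A}_{Y^0(Q)}\ls\min(c,\delta)$. Choose regular extensions $a$ of $A$ and $h$ of $\curl A$ from $Q$, with
\[
\vn{a}_{Y^1}\ls\delta,\qquad\vn{h}_{Y^0}\ls\min(c,\delta).
\]
On $Q$ the field $h$ is divergence-free, so $a-\Gamma h$ is curl-free there. Thus $\phi=S(a-\Gamma h)$ satisfies $\vn{\phi}_{Y^2}\ls\delta$, and $\nabla\phi=A-\Gamma h$ on $Q$. By \eqref{q},
\[
A^{\exp\phi}=\Gamma h+q(\phi,a)\qquad\text{on }Q .
\]
The right side has $Y^1$ norm $O(c+\delta^2)=O(c)$. Also $\vn{E^{\exp\phi}}_{Y^0(Q)}\ls c$. Apply Lemma \ref{Ext} to regular extensions of these two fields of size $O(c)$, and take $V=\exp\psi\,\exp\phi$.
\end{proof}

\section{Trilinear estimates}\label{SecTri}

\begin{proposition}\label{Tri}
If $u_i$ has frequency $K_i$ for $i=1,2,3$, then
\[
|\Lambda(u_1,u_2,u_3)|\ls K_{\max}^{\,b}\vn{u_1}_{\tilde Z}\vn{u_2}_Z\vn{u_3}_Z .
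\]
\end{proposition}

We first use this to finish the proof of Proposition \ref{Small}. Throughout the section $K=K_{\max}$.

\subsection{Proof of \eqref{Small2}}

Put $u=\chi E$ and $w=\chi B$. We must sum the quantities
\[
\mathcal T=\Lambda(A_{K_1},u_{K_2},I^2w_{K_3})-\Lambda(A_{K_1},I^2u_{K_2},w_{K_3}).
\]
They vanish unless the two largest frequencies are comparable. They also vanish unless $K\gtrsim N$, since $I$ is the identity at frequencies below $N$. By Lemma \ref{Dec}, for every dyadic $L$,
\[
L\vn{A_L}_{\tilde Z}+\vn{\nabla A_L}_{\tilde Z}+\vn{u_L}_Z+\vn{w_L}_Z\ls c/m(L),\qquad
\vn{I^2u_L}_Z+\vn{I^2w_L}_Z\ls c .
\]
We claim that
\begin{equation}\label{T}
|\mathcal T|\ls c^3K^{b-1}m(K)^{-2}.
\end{equation}
If $K_1\simeq K$, this follows by applying Proposition \ref{Tri} to the two terms separately.

If $K_1\ll K$, then $K_2\simeq K_3\simeq K$. At these frequencies $I^2$ acts as convolution with an even kernel $\kappa$ for which $\int|y||\kappa(y)|\dd y\ls m(K)^2/K$. A change of variables gives
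\[
\mathcal T=\int\kappa(y)\,\Lambda\big(A_{K_1}(\cdot-y)-A_{K_1},\ u_{K_2}(\cdot-y),\ w_{K_3}\big)\dd y .
\]
The first argument has $\tilde Z$ norm $O(|y|\vn{\nabla A_{K_1}}_{\tilde Z})$. So Proposition \ref{Tri} gives $|\mathcal T|\ls c^3K^{b-1}/m(K_1)$, which implies \eqref{T}.

For each $K$ there are $O(\log2K)$ contributing triples. By \eqref{b}, the total is bounded by a constant times
\[
c^3\sum_{K\gtrsim N}K^{b-1}\Big(\frac KN\Big)^{2\gamma}\log2K\ls c^3N^{b-1}\log2N\ls c^3N^{-\beta}.
\]
This is \eqref{Small2}. \qed

\subsection{Proof of Proposition \ref{Tri}}

In a basis of $\g$, the integrand of $\Lambda$ is a linear combination of determinants of ordinary vector fields. So we may take it to be $\det(u_1,u_2,u_3)$. After decomposing, and applying slightly enlarged frequency projections, we may assume that each $u_i$ has norm one and is a wave or a remainder, except that $u_1$ may instead lie in $L^2_xL^\infty_t$. Waves are extended to all times as divergence-free fields of the same frequency.

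\case{1}{$u_1\in L^2_xL^\infty_t$}
For $i=2,3$ we have $\vn{u_i}_{L^4_xL^2_t}\ls K_i^{1/4}$. For a wave this is \eqref{Str}. For a remainder it follows from $\vn{u_i}_{L^4_xL^2_t}\le\vn{u_i}_{L^2_tL^4_x}$ and Bernstein's inequality. By H\"older's inequality, $|\Lambda|\ls K^{1/2}$.

\case{2}{At least two remainders}
Put two remainders in $L^2_{t,x}$, where each has norm $O(K_{\min}^{-1/2})$, and put the third field in $L^\infty_tL^2_x$. Bernstein's inequality at the lowest frequency costs $K_{\min}^{3/2}$. Hence $|\Lambda|\ls K_{\min}^{1/2}$.

\case{3}{One remainder and two waves}
Attach the time cutoff to the remainder, whose $L^2_{t,x}$ norm is $O(K_{\min}^{-1/2})$. Then \eqref{bil} gives $|\Lambda|\ls K^{1/2}$.

\case{4}{Three waves}
Replace the time cutoff $1_{[0,t_1]}$ by $\theta=1_{[0,t_1]}*K1_{[0,1/K]}$. The two differ by $O(K^{-1})$ in $L^1_t$, while the spatial integral is $O(K^{3/2})$ at each time. So the error is $O(K^{1/2})$. Since $|\hat\theta(\tau)|\ls\jb{\tau}^{-1}\jb{\tau/K}^{-1}$, we have $\vn{\theta}_{H^b}\ls K^{b-1/2}$. Absorbing $\theta$ into $u_1$ by \eqref{elem}, we are left to prove that
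\begin{equation}\label{three}
\Big|\iint_{\R^{1+3}}\det(u_1,u_2,u_3)\dd x\dd t\Big|\ls K^{\frac12}\prod_i\vn{u_i}_{X^{0,b}}
\end{equation}
for divergence-free $u_i$ of frequency $K_i$.

Suppose that $\sum\tau_i=0$, $\sum\xi_i=0$, $\jb{\xi_i}\simeq K_i$, and that $z_i\in\mathbb C^3$ satisfy $z_i\cdot\xi_i=0$. Let $L=\max_i\jb{|\tau_i|-|\xi_i|}$. We claim that
\begin{equation}\label{null}
|\det(z_1,z_2,z_3)|\ls(L/K_{\min})^{\frac12}|z_1||z_2||z_3| .
\end{equation}
This is trivial if $K_{\min}\ls1$. Otherwise relabel so that the lengths $\ell_i=|\xi_i|$ satisfy $\ell_1\le\ell_2\le\ell_3$, and let $\alpha$ be the angle between $\xi_1$ and $\xi_2$. One of the sums $\pm\ell_1\pm\ell_2\pm\ell_3$ is $O(L)$, and each has modulus at least $\ell_1+\ell_2-\ell_3$. Hence
\[
2\ell_1\ell_2(1-\cos\alpha)=(\ell_1+\ell_2-\ell_3)(\ell_1+\ell_2+\ell_3)\ls L\ell_2 ,
\]
that is, $\alpha\ls(L/K_{\min})^{1/2}$. The vectors $\xi_1$, $\xi_2$ and $-\xi_3=\xi_1+\xi_2$ all lie within angle $\alpha$ of $\nu=\xi_1/\ell_1$. So $|z_i\cdot\nu|\ls\alpha|z_i|$ for each $i$. Expanding the determinant in an orthonormal basis containing $\nu$ proves \eqref{null}.

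Now apply Plancherel's theorem to the left side of \eqref{three}, insert \eqref{null}, and bound $L^{1/2}$ by $\sum_i\jb{|\tau_i|-|\xi_i|}^{1/2}$. In the $i$th term, the function with Fourier transform $\jb{|\tau|-|\xi|}^{1/2}|\tilde u_i|$ has $L^2_{t,x}$ norm $O(\vn{u_i}_{X^{0,b}})$. Apply \eqref{bil} to it and to the two functions with Fourier transforms $|\tilde u_l|$, $l\ne i$. The resulting factor is $K_{\min}^{-1/2}(K_{\min}K)^{1/2}=K^{1/2}$, which proves \eqref{three}. \qed

\end{document}
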